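\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title[Large time behavior by barriers]
{A barrier proof of large time convergence for superquadratic
viscous Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tabet Tchamba's theorem on the large time
behavior of $u_t-\Delta u+|Du|^m+\lambda u=f$, $m>2$, in a bounded
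domain with generalized Dirichlet conditions. Three explicit barriers
show that every subsolution at the ergodic level which is bounded from
below converges uniformly. When a strict subsolution exists, one convex
combination gives exponential convergence. No H\"older estimate,
compactness of orbits or approximation of the initial datum is needed,
and the comparison principle we use is proved in the text.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the behavior as $t\to+\infty$ of the solution of
\begin{equation}\label{E}\tag{E}
\left\{
\begin{aligned}
u_t-\Delta u+|Du|^m+\lambda u&=f(x) &&\text{in } Q:=\Omega\times(0,+\infty),\\
u&=g(x) &&\text{on } \Sigma:=\partial\Omega\times(0,+\infty),
\end{aligned}
\right.
\end{equation}
starting from $u_0\in C(\Ob)$. Throughout, $\Omega\subset\R^N$ is a
bounded connected open set of class $C^2$, $m>2$, $\lambda\ge0$,
$f\in C(\Ob)$ and $g\in C(\partial\Omega)$.

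Since $m>2$, the solution may detach from $g$. Barles \& Da Lio
\cite{BDL} showed that the problem is nevertheless globally well posed,
for compatible data, if the boundary condition is read in the viscosity
sense. There are then two candidates for the limit. One is a solution of
the stationary problem
\begin{equation}\label{S}\tag{S}
-\Delta w+|Dw|^m+\lambda w=f\ \text{ in }\Omega,
\qquad w=g\ \text{ on }\partial\Omega .
\end{equation}
The other, when $\lambda=0$, comes from the ergodic problem with state
constraints of Lasry \& Lions \cite{LL}, whose unknown is a pair
$(c,u_\infty)$:
\begin{equation}\label{Erg}\tag{Erg}
\left\{
\begin{aligned}
-\Delta u_\infty+|Du_\infty|^m&=f+c &&\text{in }\Omega,\\
-\Delta u_\infty+|Du_\infty|^m&\ge f+c &&\text{on }\partial\Omega .
\end{aligned}
\right.
\end{equation}
Tabet Tchamba \cite[Theorem 4.1]{T} proved that, uniformly on $\Ob$,
\begin{itemize}
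\item[(i)] if $\lambda>0$, or if $\lambda=0$ and $c<0$, then $u$
converges to the unique solution of \eqref{S};
\item[(ii)] if $\lambda=0$ and $c>0$, then $u+ct$ converges to
$u_\infty$ plus a constant, and \eqref{S} has no solution;
\item[(iii)] if $\lambda=0$ and $c=0$, then $u$ converges to $u_\infty$
plus a constant, and this limit solves \eqref{S}.
\end{itemize}

The proof in \cite{T} follows the scheme of Barles \& Souganidis
\cite{BS}. For $u_0\in C^2(\Ob)$, a Lipschitz bound in time and the
H\"older estimate of Capuzzo Dolcetta, Leoni \& Porretta \cite{CLP} make
the orbit compact. Its limit points are identified through half-relaxed
limits, comparison theorems for semicontinuous functions, and the
elliptic and parabolic strong maximum principles. Perron's method solves
\eqref{S}, and general $u_0$ are reached by approximation. The H\"older
estimate has since received shorter proofs (Barles \cite{B}, Armstrong \&
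Tran \cite{AT}). The later convergence proofs known to us for related
problems \cite{BPT,BKLT,BQR} still rest on compactness and the strong
maximum principle.

Our goal is to prove the whole theorem by comparison with explicit
functions. Cases (ii) and (iii) turn out to be a single statement about
\emph{subsolutions}, with no boundary condition. The maximum $M(t)$ of
$u(\cdot,t)+ct-u_\infty$ is nonincreasing and bounded. Suppose that this
function lies $2\eps$ below its maximum at one point. One barrier spreads
the gap to a ball, a second to a compact set, and a third to $\Ob$. So
$M$ drops by a fixed amount within a fixed time. This is impossible for
large $t$, and uniform convergence follows. In case (i), we interpolate
between $u$ and a strict subsolution with a weight that decays
exponentially in time. This gives at once existence and uniqueness for
\eqref{S}, and convergence with a rate.

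Each barrier has an antecedent. The idea that one value of a subsolution
controls its later values nearby is from Cannarsa \& Cardaliaguet
\cite{CC} and Cardaliaguet \& Silvestre \cite{CS}, who use it for
regularity. Our barrier for it blows up on the boundary of a ball, like
the stationary one in \cite{AT}. The second barrier is that of the
classical proof of Nirenberg's maximum principle \cite{N}. The third is a
time-dependent version of the strict subsolution near $\partial\Omega$
used in \cite{T}. Our contribution is to chain them into a direct proof
of convergence.

The solution $u$ and the pair $(c,u_\infty)$ are given in the hypotheses
of the theorem, here as in \cite{T}; for their existence see
\cite{BDL,LL,T}. The proof uses no result from those papers. Besides
elementary properties of $C^2$ domains, it takes two standard facts from
\cite{CIL}: viscosity inequalities are preserved by uniform limits, and a
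semiconvex function has a second order Taylor expansion almost everywhere
(Alexandrov's theorem).

Section \ref{prelim} contains the definitions and the comparison
principle. The barriers are built in Section \ref{ergodic}. The theorem
is stated in full and proved in Section \ref{conv}.

\section{Preliminaries}\label{prelim}

We write $X=(x,t)$ and
\[
\HH[v]:=v_t-\Delta v+|Dv|^m+\lambda v .
\]
This operator is convex and commutes with translations. We fix
$d\in C^2(\Ob)$ equal to the distance to $\partial\Omega$ near
$\partial\Omega$.

\begin{definition}
Let $v$ be continuous and $X\in Q\cup\Sigma$. We say that $\HH[v]\le h$
at $X$ if $\varphi_t-\Delta\varphi+|D\varphi|^m+\lambda v\le h$ at $X$
whenever $\varphi$ is $C^2$ near $X$ and $v-\varphi$ has a local maximum
at $X$ relative to $\Qb$. The inequality $\HH[v]\ge h$ is defined in the
same way with local minima.

A solution of \eqref{E} is a function $u\in C(\Qb)$ such that
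\begin{itemize}
\item[(i)] $\HH[u]\le f$ in $Q$ and at the points of $\Sigma$ where $u>g$;
\item[(ii)] $\HH[u]\ge f$ in $Q$ and at the points of $\Sigma$ where $u<g$.
\end{itemize}
\end{definition}

This is the notion of solution used in \cite{BDL,T}. The solutions of
\eqref{S} are the time-independent solutions of \eqref{E}. Likewise
\eqref{Erg} means, with $\lambda=0$, that $\HH[u_\infty]\le f+c$ in $Q$
and $\HH[u_\infty]\ge f+c$ in $Q\cup\Sigma$.

\subsection{Two consequences of convexity}

Let $\mu_\eps\ge0$ be a standard mollifier on $\R^{N+1}$, supported in
the ball of radius $\eps$. The following facts are well known.

\begin{lemma}\label{convex}
Let $O\subset Q$ be open and let $v,w,h,\tilde h\in C(O)$ satisfy
$\HH[v]\le h$ and $\HH[w]\le\tilde h$ in $O$.
\begin{itemize}
\item[(i)] If $\overline B(X,\eps)\subset O$, then
$\HH[v*\mu_\eps]\le h*\mu_\eps$ at $X$.
\item[(ii)] If $\theta=\theta(t)$ is smooth with values in $[0,1]$, then
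\[
\HH[(1-\theta)v+\theta w]\le(1-\theta)h+\theta\tilde h+\theta'(w-v)
\quad\text{in }O.
\]
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{convex}]
(i) Replacing $h$ by $h-\lambda v$, we may assume $\lambda=0$. Put
$v^j(Y)=\max_Z\{v(Z)-j|Y-Z|^2\}$, where $Z$ ranges over a compact
neighborhood of $\overline B(X,\eps)$ in $O$. These functions are
semiconvex and converge to $v$ uniformly on $\overline B(X,\eps)$. For
large $j$, a second order expansion of $v^j$ at $Y\in B(X,\eps)$ is a
superjet of $v$ at a maximizer $Z$, and $|Z-Y|\to0$ uniformly. By
Alexandrov's theorem, $\HH[v^j]\le h+o(1)$ almost everywhere in
$B(X,\eps)$. The second difference quotients of $v^j$ are bounded from
below, so by Fatou's lemma its distributional Laplacian dominates the
pointwise one. The inequality therefore holds in the sense of
distributions. Convolve with $\mu_\eps$, apply Jensen's inequality to the
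gradient term, and let $j\to\infty$.

(ii) For smooth $v,w$ this is the convexity of $|p|^m$. The general case
follows from (i) by letting $\eps\to0$.
\end{proof}

\subsection{Comparison up to the boundary}

We only ever compare continuous functions. A subsolution can then be
shifted into $\Omega$, as in Soner \cite{So}, mollified, and used as a
test function.

\begin{proposition}[Comparison]\label{comp}
Let $h\in C(\Ob)$ and $v,w\in C(\Ob\times[0,T])$, with $v\le w$ at $t=0$.
Set $P=\{X\in\Ob\times(0,T): v(X)>w(X)\}$. If $\HH[v]\le h$ in $P\cap Q$
and $\HH[w]\ge h$ in $P$, then $v\le w$ on $\Ob\times[0,T]$.
\end{proposition}

\begin{proof}[\bf Proof of Proposition \ref{comp}]
Otherwise, for some $\sigma>0$, the function $z=v-w-\sigma/(T-t)$ has a
positive maximum at a point $X_0=(x_0,t_0)\in P$. Take $\rho>0$ so small
that $U=\Qb\cap\overline B(X_0,\rho)$ lies in $P$ and $z>0$ on $U$.

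Let $e=0$ if $x_0\in\Omega$ and $e=2Dd(x_0)$ if $x_0\in\partial\Omega$.
After reducing $\rho$, we have $\overline B(x+\eps e,\eps)\subset\Omega$
for all $(x,t)\in U$ and all small $\eps$. The functions
$v_\eps(x,t)=(v*\mu_\eps)(x+\eps e,t)$ are thus smooth near $U$.
Uniformly on $U$, they converge to $v$ and, by Lemma \ref{convex}(i),
satisfy $\HH[v_\eps]\le h+o(1)$.

Let $\psi=-k|X-X_0|^2$ with $k\rho^2>\osc_Uv$. Fix $\theta\in(0,1)$ so
small that $z+\theta(\psi-v)>0$ and $\theta(\HH[\psi]-h)<\sigma/T^2$ on
$U$, and put
\[
\varphi=(1-\theta)v_\eps+\theta\psi-\frac{\sigma}{T-t}.
\]
By convexity, $\HH[\varphi]<h$ pointwise on $U$ for small $\eps$.
Moreover $\varphi-w$ converges uniformly to $z+\theta(\psi-v)$, which is
strictly smaller on $U\cap\partial B(X_0,\rho)$ than at $X_0$. So, for
small $\eps$, $w-\varphi$ has a negative local minimum relative to $\Qb$
at some point of $U$. At that point
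$h\le\HH[\varphi]+\lambda(w-\varphi)<h$, a contradiction.
\end{proof}

The first assertion below is due to Barles \& Da Lio \cite{BDL}.

\begin{corollary}\label{dirichlet}
Let $u$ be a solution of \eqref{E}.
\begin{itemize}
\item[(i)] We have $u\le g$ on $\Sigma$.
\item[(ii)] If $v\in C(\Qb)$ satisfies $\HH[v]\le f$ in $Q$, $v\le g$ on
$\Sigma$ and $v\le u$ at $t=0$, then $v\le u$ on $\Qb$.
\end{itemize}
In particular, $u$ is determined by its initial value.
\end{corollary}

\begin{proof}[\bf Proof of Corollary \ref{dirichlet}]
(i) Suppose that $u>g$ at $X_0\in\Sigma$. Choose
$U=\Qb\cap\overline B(X_0,\rho)$ so small that $t>0$ and $|Dd|=1$ on $U$,
and $u>g$ on $U\cap\Sigma$. Fix $k$ with $k\rho^2>\osc_Uu$. For every
$L>0$, the maximum of $u-k|X-X_0|^2-Ld(x)$ over $U$ is attained in
$B(X_0,\rho)$, at a point where $\HH[u]\le f$. For large $L$ this gives
$(L-C)^m\le C(1+L)$ with $C$ independent of $L$, which is absurd.

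(ii) At a point of $\Sigma$ where $v>u$ we have $u<g$, hence
$\HH[u]\ge f$. So Proposition \ref{comp} applies.
\end{proof}

\section{Subsolutions at the ergodic level}\label{ergodic}

In this section $\lambda=0$, and $(c,u_\infty)$ is a solution of
\eqref{Erg} with $u_\infty\in C(\Ob)\cap W^{1,\infty}_{loc}(\Omega)$.

\begin{theorem}\label{sub}
Let $v\in C(\Qb)$ be bounded from below and satisfy $\HH[v]\le f+c$ in
$Q$. Then $v$ is bounded, and $v(\cdot,t)-u_\infty$ converges uniformly
on $\Ob$ to a constant as $t\to+\infty$.
\end{theorem}

The proof takes three lemmas, one for each barrier. They concern the class
\[
\V=\{v\in C(\Qb):\ \HH[v]\le f+c\text{ in }Q,\quad
v\le u_\infty\text{ on }\Qb\},
\]
which is invariant under forward shifts in time.

\begin{lemma}[From a point to a ball]\label{point}
For every $\eps>0$ there is $r>0$ with the following property. If
$v\in\V$ and $v(x_0,0)\le u_\infty(x_0)-2\eps$ for some $x_0\in\Ob$, then
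$v(\cdot,4r^2)\le u_\infty-\eps$ in some ball $B(y,r)\subset\Omega$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{point}]
Since $\Omega$ is $C^2$, for all small $r\le1/2$ and every $x_0\in\Ob$
there is a unit vector $e$ such that $B(y,2r)\subset\Omega$, where
$y=x_0+2re$. Put $\alpha=\frac{m-2}{m-1}>0$ and
\[
\xi=\frac{x-x_0}{\sqrt t}-e,\qquad F(\xi)=-\log(1-|\xi|^2),\qquad
\Psi=t^{\alpha/2}\bigl(A+F(\xi)\bigr)
\]
on the set $R=\{0<t<4r^2,\ |\xi|<1\}$. The section of $R$ at time $t$ is
$B(x_0+\sqrt t\,e,\sqrt t)\subset B(y,2r)$, so $R\subset Q$. As
$m(\alpha-1)=\alpha-2$,
\[
\HH[\Psi]=t^{\frac\alpha2-1}\Bigl(\frac\alpha2(A+F)
-\frac12(\xi+e)\cdot DF-\Delta F+|DF|^m\Bigr).
\]
We have $|DF|=2|\xi|/(1-|\xi|^2)$ and
$\Delta F\le(2N+4)/(1-|\xi|^2)^2$. Because $m>2$, the function
$|DF|^m-|DF|-\Delta F$ is bounded from below in the unit ball. We can
therefore fix $A>0$, independently of $r$ and $x_0$, so that
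$\HH[\Psi]>\|f+c\|_\infty$ in $R$.

It follows that, for $\sigma>0$, the function $v-\Psi-\sigma/(4r^2-t)$
has no local maximum in $R$. It tends to $-\infty$ at every point of
$\partial R$ except the vertex $(x_0,0)$, where its upper limit is at
most $v(x_0,0)$. Letting $\sigma\to0$, we get $v\le v(x_0,0)+\Psi$ in
$R$. Since $F<1$ when $|\xi|<1/2$,
\[
v(x,4r^2)\le u_\infty(x_0)-2\eps+(2r)^\alpha(A+1)
\qquad\text{for }x\in B(y,r).
\]
Here $|x-x_0|\le3r$ and $u_\infty$ is uniformly continuous, so it
suffices to take $r$ small.
\end{proof}

\begin{lemma}[From a ball to a compact set]\label{ball}
For every $r>0$ and every compact $K\subset\Omega$ there is $k>0$ with
the following property. If $v\in\V$, $\eps>0$ and
$v(\cdot,0)\le u_\infty-\eps$ in a ball $B(y,r)\subset\Omega$, then
$v\le u_\infty-\eps e^{-kt}$ on $K\times[1,+\infty)$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{ball}]
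Enlarge $K$ so that it contains every point of $\Omega$ at distance at
least $r$ from $\partial\Omega$; then $y\in K$. Given $z\in K$, take a
smooth path $\gamma$ in $\Omega$ with $\gamma(0)=y$ and $\gamma(t)=z$ for
$t\ge1$. We can arrange that $|\gamma'|\le C_0$ and that $\gamma$ stays
at distance at least $2\rho$ from $\partial\Omega$, with $C_0$ and
$\rho\in(0,r]$ independent of $y$ and $z$. Indeed, $K$ is covered by
finitely many balls compactly contained in $\Omega$, and their centers
can be joined by fixed paths because $\Omega$ is connected.

Let $L$ bound $|Du_\infty|$ at distance more than $\rho$ from
$\partial\Omega$. Put $\beta=mL^{m-1}$ and
\[
q=1-\frac{|x-\gamma(t)|^2}{\rho^2},\qquad
\zeta=\eps e^{-kt}(q^+)^3 .
\]
The function $\zeta$ is $C^2$. Since $|Dq|^2=4(1-q)/\rho^2$, we have
where $q>0$
\begin{align*}
\zeta_t-\Delta\zeta+\beta|D\zeta|
&=\eps e^{-kt}q\bigl(-kq^2+3q(q_t-\Delta q+\beta|Dq|)-6|Dq|^2\bigr)\\
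&\le\eps e^{-kt}q\bigl(-kq^2+Cq-24\rho^{-2}\bigr),
\end{align*}
with $C=C(N,\rho,C_0,\beta)$. We choose $k=C^2\rho^2/96$, which makes
this nonpositive.

We claim that $\HH[u_\infty-\zeta]\ge f+c$ in $Q\cup\Sigma$. If
$u_\infty-\zeta-\varphi$ has a local minimum at $X$, then
$\HH[\varphi+\zeta]\ge f+c$ there, by \eqref{Erg}. If $q(X)\le0$, the
derivatives of $\zeta$ up to order two vanish at $X$ and we are done.
Otherwise $p=D(\varphi+\zeta)(X)$ satisfies $|p|\le L$, and convexity
gives $|D\varphi|^m\ge|p|^m-\beta|D\zeta|$. Hence, at $X$,
\[
\HH[\varphi]\ge\HH[\varphi+\zeta]-(\zeta_t-\Delta\zeta+\beta|D\zeta|)
\ge f+c .
\]

At $t=0$ we have $v\le u_\infty-\zeta$. By Proposition \ref{comp} this
holds for all $t$, and $\zeta(z,t)=\eps e^{-kt}$ when $t\ge1$.
\end{proof}

\begin{lemma}[From a compact set to $\Ob$]\label{boundary}
There are a compact set $K\subset\Omega$ and $T>0$ with the following
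property. If $v\in\V$, $\eta>0$ and $v\le u_\infty-\eta$ on
$K\times[0,T]$, then $v(\cdot,T)\le u_\infty-\eta/T$ on $\Ob$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{boundary}]
Let $\chi=(1+\|f+c\|_\infty)\,d^2$. On $\partial\Omega$ we have $D\chi=0$
and $\Delta\chi=2+2\|f+c\|_\infty$. By continuity,
$1-\Delta\chi+|D\chi|^m\le f+c$ outside some compact set
$K\subset\Omega$. Put
\[
a=\|\chi-u_\infty\|_\infty,\qquad T=2a+1,\qquad \psi=\chi+t-a .
\]
Then $\HH[\psi]\le f+c$ for $x\in\Omega\setminus K$, and
$t-2a\le\psi-u_\infty\le t$.

With $\theta=\eta/(T+\eta)$, the function $V=(1-\theta)v+\theta\psi$
satisfies
\[
V-u_\infty=(1-\theta)\Bigl(v-u_\infty+\frac\eta T(\psi-u_\infty)\Bigr).
\]
This is nonpositive at $t=0$ and on $K\times[0,T]$. For
$x\in\Omega\setminus K$ we have $\HH[V]\le f+c$ by Lemma
\ref{convex}(ii). So Proposition \ref{comp} gives $V\le u_\infty$ on
$\Ob\times[0,T]$. The claim follows because $\psi-u_\infty\ge1$ at $t=T$.
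\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sub}]
Let $M(s)=\max_{\Ob}\,(v(\cdot,s)-u_\infty)$. By Proposition \ref{comp},
$v(\cdot,s+\cdot)-M(s)$ belongs to $\V$ for every $s\ge0$. Hence $M$ is
nonincreasing. Since $v$ is bounded from below, it is bounded, and $M$
has a finite limit $\kappa$.

Fix $\eps>0$. Take $r$ from Lemma \ref{point}, $K$ and $T$ from Lemma
\ref{boundary}, and then $k$ from Lemma \ref{ball}. None of them depends
on $s$. If $v(\cdot,s)-u_\infty\le M(s)-2\eps$ at some point of $\Ob$,
the three lemmas, applied in turn from the times $s$, $s+4r^2$ and
$s+4r^2+1$, give
\[
M(s+4r^2+1+T)\le M(s)-\frac{\eps}{T}\,e^{-k(1+T)} .
\]
As $M$ converges, this fails for all large $s$. For such $s$,
\[
M(s)-2\eps<v(\cdot,s)-u_\infty\le M(s)\quad\text{on }\Ob .
\]
Thus $v(\cdot,s)-u_\infty\to\kappa$ uniformly.
\end{proof}

\section{The limit as $t\to+\infty$}\label{conv}

We can now prove \cite[Theorem 4.1]{T}. The version below adds a rate in
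two cases and does not assume that $u_\infty$ is H\"older continuous.

\begin{theorem}[Convergence]\label{main}
Let $m>2$, $f,u_0\in C(\Ob)$ and $g\in C(\partial\Omega)$, and let $u$ be
the solution of \eqref{E} with $u(\cdot,0)=u_0$. All limits below are
taken as $t\to+\infty$ and are uniform on $\Ob$.

\smallskip\noindent{\bf (A)} If $\lambda>0$, then \eqref{S} has exactly
one solution $u_1$, the function $u$ is bounded, and $u(\cdot,t)\to u_1$.

\smallskip\noindent{\bf (B)} Let $\lambda=0$, and let $c\in\R$ and
$u_\infty\in C(\Ob)\cap W^{1,\infty}_{loc}(\Omega)$ solve \eqref{Erg}.
\begin{itemize}
\item[(i)] If $c<0$, then \eqref{S} has exactly one solution $u_2$, the
function $u$ is bounded, and $u(\cdot,t)\to u_2$.
\item[(ii)] If $c>0$, then \eqref{S} has no solution, $u+ct$ is bounded,
and $u(\cdot,t)+ct\to u_\infty+\kappa$ for a constant $\kappa$ determined
by the data.
\item[(iii)] If $c=0$, the solutions of \eqref{S} are exactly the
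functions $u_\infty-C$, $C\in\R$, with $u_\infty-C\le g$ on
$\partial\Omega$. Moreover $u(\cdot,t)$ converges to one of them,
determined by the data.
\end{itemize}
In cases {\bf (A)} and {\bf (B)}{\rm(i)} the convergence is exponentially
fast.
\end{theorem}

\subsection{Proof when $\lambda>0$ or $c<0$}

In both cases there are $\psi\in C(\Ob)$ and $\eta>0$ such that
\begin{equation}\label{strict}
\HH[\psi]\le f-\eta\quad\text{in }Q .
\end{equation}
Indeed, take $\psi=-(\|f\|_\infty+1)/\lambda$ if $\lambda>0$, and
$\psi=u_\infty$ otherwise. Subtracting a positive constant preserves
\eqref{strict}, so we may assume that $\psi\le u_0$ on $\Ob$ and
$\psi\le g$ on $\partial\Omega$. Let $\ell(x)=\|f\|_\infty^{1/m}x_1+b$,
with $b$ so large that $\ell\ge\|u_0\|_\infty+\|g\|_\infty$ on $\Ob$.
Then $\HH[\ell]\ge f$ in $Q$. Corollary \ref{dirichlet} and Proposition
\ref{comp} give $\psi\le u\le\ell$, so $u$ is bounded.

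Put $C=1+\max_{\Ob}(\ell-\psi)$ and $\theta(t)=e^{-\eta t/C}$. Let $v,w$
be any two solutions of \eqref{E} lying between $\psi$ and $\ell$. By
Lemma \ref{convex}(ii), $V=(1-\theta)v+\theta\psi$ satisfies
\[
\HH[V]\le f-\theta\eta+\frac{\theta\eta}{C}(v-\psi)\le f
\quad\text{in }Q .
\]
Also $V\le g$ on $\Sigma$, and $V=\psi\le w$ at $t=0$. Hence $V\le w$ by
Corollary \ref{dirichlet}, that is, $v-w\le\theta(v-\psi)$. By symmetry,
\begin{equation}\label{rate}
|v-w|\le Ce^{-\eta t/C}\quad\text{on }\Qb .
\end{equation}

Apply \eqref{rate} to $u$ and $u(\cdot,s+\cdot)$ for $s\ge0$. It shows
that $u(\cdot,t)$ is Cauchy in $C(\Ob)$, and that its limit $u_*$
satisfies $\|u(\cdot,t)-u_*\|_\infty\le Ce^{-\eta t/C}$. As the uniform
limit of the solutions $u(\cdot,s+\cdot)$, the function $u_*$ solves
\eqref{S}. If $w$ is any solution of \eqref{S}, we can lower $\psi$ and
raise $\ell$ so that they also enclose $w$. Then \eqref{rate}, with the
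new value of $C$, gives $w=u_*$. This proves {\bf (A)} and
{\bf (B)}(i).\qed

\subsection{Proof when $\lambda=0$ and $c\ge0$}

Since $c\ge0$, Corollary \ref{dirichlet}(ii) applies to $u_\infty-C-ct$
for large $C$. It gives $u+ct\ge u_\infty-C$. As $\HH[u+ct]\le f+c$ in
$Q$, Theorem \ref{sub} shows that $u+ct$ is bounded and that
\begin{equation}\label{limit}
u(\cdot,t)+ct\to u_\infty+\kappa\quad\text{uniformly on }\Ob
\end{equation}
for some $\kappa\in\R$.

This argument applies to every solution of \eqref{E}, and in particular
to any solution $w$ of \eqref{S}. If $c>0$, then $w+ct$ is unbounded, so
no such $w$ exists. This proves {\bf (B)}(ii).

If $c=0$, it shows that $w-u_\infty$ is constant. By Corollary
\ref{dirichlet}(i), both $w$ and the limit in \eqref{limit} are at most
$g$ on $\partial\Omega$. Conversely, if $u_\infty-C\le g$ on
$\partial\Omega$, then $u_\infty-C$ solves \eqref{S} by \eqref{Erg} and
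the definition. This proves {\bf (B)}(iii).\qed

\begin{remark}\rm
The uniqueness of the ergodic pair was not used, and it follows from the
above. Let $(\tilde c,\tilde u)$ be another solution of \eqref{Erg} with
$\tilde u\in C(\Ob)$. Proposition \ref{comp} gives
$\tilde u+(c-\tilde c)t\le u_\infty+C$ for all $t$, so $c\le\tilde c$.
By symmetry $c=\tilde c$, and Theorem \ref{sub} then shows that
$\tilde u-u_\infty$ is constant.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} S. N. Armstrong and H. V. Tran, \emph{Viscosity solutions of
general viscous Hamilton--Jacobi equations}, Math. Ann. 361 (2015),
647--687.

\bibitem{B} G. Barles, \emph{A short proof of the
$C^{0,\alpha}$-regularity of viscosity subsolutions for superquadratic
viscous Hamilton--Jacobi equations and applications}, Nonlinear Anal. 73
(2010), 31--47.

\bibitem{BDL} G. Barles and F. Da Lio, \emph{On the generalized Dirichlet
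problem for viscous Hamilton--Jacobi equations}, J. Math. Pures Appl. 83
(2004), 53--75.

\bibitem{BKLT} G. Barles, S. Koike, O. Ley and E. Topp, \emph{Regularity
results and large time behavior for integro-differential equations with
coercive Hamiltonians}, arXiv:1404.4695.

\bibitem{BPT} G. Barles, A. Porretta and T. Tabet Tchamba, \emph{On the
large time behavior of solutions of the Dirichlet problem for
subquadratic viscous Hamilton--Jacobi equations}, arXiv:0912.3506.

\bibitem{BQR} G. Barles, A. Quaas and A. Rodr\'iguez, \emph{Large-time
behavior of unbounded solutions of viscous Hamilton--Jacobi equations in
$\R^N$}, arXiv:2004.02445.

\bibitem{BS} G. Barles and P. E. Souganidis, \emph{Space-time periodic
solutions and long-time behavior of solutions to quasi-linear parabolic
equations}, SIAM J. Math. Anal. 32 (2001), 1311--1323.

\bibitem{CC} P. Cannarsa and P. Cardaliaguet, \emph{H\"older estimates in
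space-time for viscosity solutions of Hamilton--Jacobi equations},
arXiv:0903.5197.

\bibitem{CLP} I. Capuzzo Dolcetta, F. Leoni and A. Porretta,
\emph{H\"older estimates for degenerate elliptic equations with coercive
Hamiltonians}, Trans. Amer. Math. Soc. 362 (2010), 4511--4536.

\bibitem{CS} P. Cardaliaguet and L. Silvestre, \emph{H\"older continuity
to Hamilton--Jacobi equations with superquadratic growth in the gradient
and unbounded right-hand side}, Comm. Partial Differential Equations 37
(2012), 1668--1688.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's
guide to viscosity solutions of second order partial differential
equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Nonlinear elliptic
equations with singular boundary conditions and stochastic control with
state constraints. I. The model problem}, Math. Ann. 283 (1989),
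583--630.

\bibitem{N} L. Nirenberg, \emph{A strong maximum principle for parabolic
equations}, Comm. Pure Appl. Math. 6 (1953), 167--177.

\bibitem{So} H. M. Soner, \emph{Optimal control with state-space
constraint I}, SIAM J. Control Optim. 24 (1986), 552--561.

\bibitem{T} T. Tabet Tchamba, \emph{Large time behavior of solutions of
viscous Hamilton--Jacobi equations with superquadratic Hamiltonian},
Asymptot. Anal. 66 (2010), 161--186; arXiv:0903.4679.

\end{thebibliography}

\end{document}
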